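# ON FREE ACTIONS ON PRODUCTS OF PROJECTIVE SPACES AND A QUESTION OF ADEM AND YALÇIN

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

The largest elementary abelian 2-group which acts freely on $\mathbb RP^n$ has rank

$$\mu(n)=\begin{cases}0& n\text{ even},\\ 1& n\equiv 1 \pmod 4,\\ 2& n\equiv 3\pmod 4.\end{cases}$$

Taking products gives a free action of rank $\sum\mu(n_i)$ on $\mathbb RP^{n_1}\times\dots\times\mathbb RP^{n_k}$. Can a larger group act freely?

Cusick [Cu] conjectured that $r\le\sum\mu(n_i)$ whenever $(\mathbb Z/2)^r$ acts freely, and trivially in mod 2 cohomology, on a finite complex $X$ with the mod 2 cohomology ring of this product. He proved it when no $n_i$ is $3$ mod $4$. Adem and Yalçın [AY, Theorem 2.6] obtained the bound for $X=(\mathbb RP^m)^k$, $m>7$, with no hypothesis on the action. For unequal dimensions the best result so far is due to Yalçın [Y2], following [Y1]. It assumes that $X$ has the *homotopy type* of the product and that the action on mod 2 cohomology is trivial. VandeBogert's recent proof of Carlsson's conjecture [V] applies to all actions, but gives the larger bound $\sum\log_2(n_i+1)$.

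Our first result proves Cusick's conjecture as he stated it, and contains the bounds of both [AY] and [Y2].

**Theorem I**

*Let $W=(\mathbb Z/2)^r$ act freely on a finite dimensional complex $X$ with*

$$H^*(X,\mathbb F_2)=\mathbb F_2[t_1,\dots,t_k]/(t_1^{n_1+1},\dots,t_k^{n_k+1}),\qquad \deg t_i=1,\quad n_i\ge1.$$

*If $W$ permutes the $t_i$ (for instance trivially), or if $n_1=\dots=n_k\ge2$, then $r\le\mu(n_1)+\dots+\mu(n_k)$.*

The equidimensional case suggests that the hypothesis on the action might be superfluous. In fact, without it there is no linear bound at all.

**Theorem II**

*For every $m\ge3$, the group $(\mathbb Z/2)^{m^4}$ acts freely and smoothly on a product of fewer than $4m^3$ real projective spaces.*

For example, $(\mathbb Z/2)^{2401}$ acts freely on a product of $1181$ of them. This settles the first of the following two problems from [AY].

**Question A:** *Suppose $(\mathbb Z/2)^r$ acts freely on a finite complex whose mod 2 cohomology is generated by $k$ classes of degree one. Must $r\le 2k$?*

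**Question B:** *Does every finite 2-group of rank $l$ act freely on a finite complex homotopy equivalent to $(\mathbb S^m)^l$ for some $m$?*

Adem and Yalçın showed that one of the two answers is negative, without deciding which. We show that the answer to Question A is negative, and we determine the correct bound up to a factor of two. Let $f(k)$ be the largest $r$ such that $(\mathbb Z/2)^r$ acts freely on a finite connected complex $X$ whose mod 2 cohomology is generated in degree one, with $\dim H^1(X,\mathbb F_2)=k$.

**Theorem III**

*For all $k\ge1$,*

$$\Big\lfloor \frac{(k+2)^2}{8}\Big\rfloor\ \le\ f(k)\ \le\ \Big\lfloor \frac{(k+2)^2}{4}\Big\rfloor .$$

*The lower bound is realized by smooth actions on closed manifolds.*

In particular $f(13)\ge28$. We do not decide Question B.

Theorem I is proved in §1. We use Cusick's calculation of differentials and Yalçın's notion of an irreducible system of k-invariants. The integral cohomology argument of [Y2] is replaced by a mod 2 calculation on mapping tori.

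In §2 we construct equivariant vector bundles with prescribed fibres. The method of lowering isotropy one sphere bundle at a time is that of Ünlü and Yalçın [UY], who rely on Lück and Oliver [LO]. We need some control over orbit spaces, so we give a direct construction.

In §3 these bundles are applied to groups of the kind found by Ol'shanskii [Ol]. The lower bound in Theorem III comes from combining the method of [UY] with the idea of [AY, Proposition 2.9], where equality of the dimensions of the spheres turns out to be unnecessary. The upper bound refines an estimate in [AY, §2]. Theorem II requires a new construction.

From now on cohomology has coefficients in $\mathbb F_2$. Actions on complexes are cellular, and $X_W$ denotes the Borel construction. We regard classes in $H^2(W)$ as quadratic forms on $W$. We will use Chevalley's theorem [G]: if $d$ such forms have no common non-trivial zero, then $\operatorname{rk}W\le2d$.

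## §1 Group Extensions and Cusick's Bound

In this section $W=(\mathbb Z/2)^r$ acts freely on a finite dimensional complex $X$ with cohomology as in Theorem I. Put $N_i=n_i+1$, $V=H_1(X)$ and $S=H^*(V)=\mathbb F_2[t_1,\dots,t_k]$. Dividing $\pi_1(X_W)$ by the kernel of $\pi_1(X)\to V$ gives an extension

$$1\to V\to G\to W\to1 .$$

There is a map $X_W\to BG$ over $BW$ which induces the quotient map $S\to H^*(X)$ on fibres. Hence there is a map of Serre spectral sequences $E(G)\to E(X)$. If $W$ permutes the $t_i$, then the monomial bases split $S\to H^*(X)$ as a map of $W$-modules, so $E_2(G)\to E_2(X)$ is onto.

**Lemma 1.1**

*If $1\ne w\in W$ permutes the $t_i$, then $w$ does not lift to an involution of $G$.*

**Proof:** We may assume $W=\langle w\rangle$. If the extension splits, then $G$ is the product of an elementary abelian group and a wreath product $(\mathbb Z/2)^j\wr W$. So $E(G)$ collapses at $E_2$, by Nakaoka's theorem (see [E, §5.3]). By surjectivity $E(X)$ collapses too. Then $H^*(X/W)$ is non-zero in every degree, which is impossible. ∎

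We record an elementary observation.

(L) *If $l_1,\dots,l_c\in H^1(W)$ are linearly independent and $\sum l_ja_j=0$ with $a_j\in H^2(W)$, then each $a_j$ restricts to zero on $\bigcap\ker l_j$.*

To see this, take the $l_j$ as some of the coordinates and look at the terms of degree one in them.

Following [Y2], call a subspace $\mathcal A\subset H^2(W)$ *irreducible* if, for every subgroup $H$ of index $2^c>1$, the kernel of the restriction $\mathcal A\to H^2(H)$ has dimension less than $c$. Part (1) of the next lemma is from [Y2].

**Lemma 1.2**

*Let $\mathcal A$ be irreducible. Then*

*(1) the product map $H^1(W)\otimes\mathcal A\to H^3(W)$ is injective;*

*(2) no non-zero subspace $\mathcal B\subset\mathcal A$ satisfies $Sq^1\mathcal B\subset H^1(W)\cdot\mathcal B$.*

**Proof:** A non-zero tensor can be written as $\sum_{j=1}^c l_j\otimes a_j$ with both families independent, so (1) follows from (L).

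A subspace $\mathcal B$ as in (2) generates a homogeneous ideal closed under the Steenrod operations. By a theorem of Serre [Se], the zero set of such an ideal in $W\otimes\overline{\mathbb F}_2$ is a union of linear subspaces defined over $\mathbb F_2$. A component of this set has codimension $c$ with $1\le c\le\dim\mathcal B$. Thus $\mathcal B$ vanishes on a subgroup of index $2^c$, contrary to irreducibility. ∎

For the next three statements we assume:

(P) *$W$ permutes the $t_i$, and fixes those with $n_i$ odd.*

Write $V=V_0\oplus V_1$, where $V_0$ corresponds to the even $n_i$ and $V_1$ to the odd ones. Let $U=V_1^*$ be the span of the $t_i$ with $n_i$ odd. Let $\alpha=d_2:U\to H^2(W)$ and $\mathcal A=\alpha(U)$, and let $V'\subset V_1$ be the annihilator of $\ker\alpha$. Choose bases $a_1,\dots,a_d$ of $\mathcal A$ and $v_1,\dots,v_d$ of $V'$ such that $\alpha(y)=\sum y(v_j)a_j$.

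Set

$$S_1=H^*(V_1),\qquad R=S_1/(t_i^{N_i}: n_i\text{ odd}).$$

Let $p:H^*(X)\to R$ be the ring map which kills the $t_i$ with $n_i$ even. It is $W$-invariant and commutes with $Sq^1$. For $v\in V_1$, the directional derivative $\partial_v$ on $S_1$ descends to $R$, because the exponents $N_i$ involved are even.

**Lemma 1.3**

*The forms in $\mathcal A$ have no common non-trivial zero. Moreover $p$ induces a map of complexes*

$$(E_2(X),d_2)\longrightarrow (H^*(W)\otimes R,\ D),\qquad D=\sum_j a_j\otimes\partial_{v_j}.$$

**Proof:** Suppose $n_i$ is even, and let $W_i$ be the stabilizer of $t_i$. In the spectral sequence for $W_i$ we have $0=d_2(t_i^{N_i})=d_2(t_i)\,t_i^{n_i}$. The class $t_i^{n_i}$ spans a direct summand of the $W_i$-module $H^{n_i}(X)$, so $d_2(t_i)=0$. By Shapiro's lemma, the component of the extension class in $H^2(W,V_0)$ is zero.

Hence $G\to G_1=G/V_0$ has a section over $W$ extending the inclusion $V_1\subset V$. The group $G_1$ is the central extension of $W$ by $V_1$ with k-invariants $\alpha$. A common non-trivial zero of $\mathcal A$ would therefore lift to an involution of $G$, contradicting 1.1.

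The section gives maps of complexes

$$E_2(G)\to E_2(G_1)=H^*(W)\otimes S_1\to H^*(W)\otimes R.$$

Their composite equals the surjection $E_2(G)\to E_2(X)$ followed by $p$. This proves the second assertion. ∎

Let $w_1,\dots,w_r$ be a basis of $W$, with dual basis $x_1,\dots,x_r$. Relation (a) below is Cusick's [Cu]. What we need in addition is the constraint on its coefficients given by (b) and (c).

**Lemma 1.4**

*Suppose $\mathcal A$ is irreducible. Let $t=t_i$, where $N=N_i\equiv2 \pmod 4$. Then there are $y_1,\dots,y_r\in U$ and $\eta_1,\dots,\eta_r\in R$ of degree $N-1$ such that*

*(a) $Sq^1\alpha(t)=\sum_\nu x_\nu\,\alpha(y_\nu)$;*

*(b) $\partial_v\eta_\nu=0$ for all $v\in V'$;*

*(c) $Sq^1\eta_\nu=t^{N-2}y_\nu^2$.*

**Proof:** The class $t^2$ transgresses to $Sq^1\alpha(t)$, and $N/2$ is odd. So in $E_3(X)$ we have $0=d_3(t^N)=Sq^1\alpha(t)\cdot t^{N-2}$. By 1.3, $Sq^1\alpha(t)\otimes t^{N-2}$ lies in the image of $D$. Taking the coefficient of the monomial $t^{N-2}$ gives (a).

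Next we extend $t^2$ to a class on $G_1$. Let

$$\widetilde V=\{(v,c)\in V_1\times\mathbb Z/4:\ t(v)\equiv c \bmod 2\},\qquad w_\nu\cdot(v,c)=(v,\ c+2y_\nu(v)).$$

This gives an exact sequence of $\mathbb ZW$-modules $0\to\mathbb Z/2\to\widetilde V\to V_1\to0$. Lifting a cocycle shows that the connecting map $H^2(W,V_1)\to H^3(W)$ sends the class of $G_1$ to $Sq^1\alpha(t)+\sum x_\nu\alpha(y_\nu)$, which is zero by (a).

So there is an extension of $W$ by $\widetilde V$ which is also a central extension of $G_1$ by $\mathbb Z/2$. Let $u\in H^2(G_1)$ be its class. It restricts to $t^2$ on $V_1$.

Pull $u$ back to $X_W$. Since $u^{N/2}$ vanishes on $X$, it determines an element of

$$E_\infty^{1,N-1}(X)\subset H^1(W,H^{N-1}(X)).$$

Represent this element by a crossed homomorphism $\eta$, and put $\eta_\nu=p(\eta(w_\nu))$. The element is a $d_2$-cycle, so 1.3 gives $\sum_{\nu,j}x_\nu a_j\otimes\partial_{v_j}\eta_\nu=0$. The products $x_\nu a_j$ are independent by 1.2(1), and (b) follows.

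For (c), restrict everything to a loop $\mathbb S^1\to BW$ representing $w_\nu$. Then $X_W$ becomes the mapping torus $T$ of $w_\nu$, and $G_1$ becomes $\mathbb Z\times V_1$. By the formula for the action on $\widetilde V$, the class $u$ becomes $t^2+\omega y_\nu$, where $\omega$ generates $H^1(\mathbb S^1)$. Hence in $H^*(T)$

$$Sq^1(u^{N/2})=u^{N/2-1}Sq^1u=\omega\, t^{N-2}y_\nu^2 .$$

Let $\delta:H^*(X)\to H^{*+1}(T)$ be the connecting map of the Wang sequence. It commutes with $Sq^1$, and $\delta(z|_X)=\omega z$ for $z\in H^*(T)$. By naturality of the spectral sequence, $u^{N/2}=\delta(\eta(w_\nu))$ on $T$. Therefore

$$Sq^1\eta(w_\nu)+t^{N-2}y_\nu^2\ \in\ \ker\delta=(w_\nu-1)H^*(X).$$

Applying $p$ gives (c). ∎

**Proposition 1.5**

*If $\mathcal A$ is irreducible, then $\dim\mathcal A$ is at most the number of $i$ with $n_i\equiv3\pmod 4$.*

**Proof:** We have $\dim\mathcal A=\dim V'$. If the assertion fails, there is a non-zero $v\in V'$ with $t_j(v)=0$ whenever $4$ divides $N_j$. We will find a set of indices $J$ such that the span $\mathcal B$ of the $\alpha(t_j)$, $j\in J$, contradicts 1.2(2). Only indices with $N_j$ even occur in this proof.

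Suppose first that $\alpha(t_j)\neq0$ for some $j$ with $N_j=2$. Take $J=\{j:N_j=2\}$, so that $\mathcal B\ne0$, and apply 1.4 to $t_i$ with $i\in J$. Here $\eta_\nu\in U$, and (b) says that $\alpha(\eta_\nu)=0$. By (c) we have $(\eta_\nu+y_\nu)^2=0$ in $R$, so $\eta_\nu+y_\nu$ is a sum of classes $t_j$ with $j\in J$. Hence $\alpha(y_\nu)\in\mathcal B$, and (a) gives $Sq^1\mathcal B\subset H^1(W)\cdot\mathcal B$.

We may now suppose that $t_j$ vanishes on $V'$ whenever $N_j=2$. Put

$$N=\min\{N_j:t_j(v)=1\},\qquad J=\{j: N_j=N,\ t_j(v)=1\}.$$

Then $N\equiv2\pmod 4$ and $\mathcal B\ne0$. Apply 1.4 to $t=t_i$ with $i\in J$. Fix $\nu$, write $y=y_\nu$, and lift $\eta_\nu$ to $h\in S_1$ of degree $N-1$. Let $I\subset S_1$ be the ideal generated by the $t_j^{N_j}$ with $N_j\le N$ and $j\notin J$. Conditions (b) and (c) give constants $c_j\in\mathbb F_2$ such that

$$\partial_{v'}h\in I\quad(v'\in V'),\qquad\quad Sq^1h+t^{N-2}y^2+\sum_{j\in J}c_jt_j^N\in I .$$

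Take any $v'\in V'$. Define a ring map $\psi:S_1\to\mathbb F_2[\tau,\sigma]$ by $\psi(z)=z(v)\tau+z(v')\sigma$ for $z\in U$. It commutes with $Sq^1$, and it carries $\partial_v$ and $\partial_{v'}$ to $\partial/\partial\tau$ and $\partial/\partial\sigma$.

For each generator $t_j^{N_j}$ of $I$ we have $t_j(v)=0$, and either $N_j\ge4$ or $\psi(t_j)=0$. Thus $\psi(I)\subset(\sigma^4)$, and both partial derivatives of $\psi(h)$ are divisible by $\sigma^4$. Every monomial of $\psi(h)$ has an odd exponent, since its degree is odd. It follows that $\psi(h)$ is divisible by $\sigma^4$, and hence so is $Sq^1\psi(h)$. We obtain

$$\psi(t)^{N-2}\psi(y)^2\equiv\sum_{j\in J}c_j\,\psi(t_j)^N\pmod{\sigma^4}.$$

As $4$ divides $N-2$, we have $\psi(t_j)^{N-2}\equiv\tau^{N-2}$ for all $j\in J$. Comparing coefficients of $\tau^{N-2}\sigma^2$ gives $y(v')=\sum c_jt_j(v')$. This holds for every $v'\in V'$, so $\alpha(y)=\sum c_j\alpha(t_j)\in\mathcal B$. Again (a) gives $Sq^1\mathcal B\subset H^1(W)\cdot\mathcal B$. ∎

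We now drop the assumption (P).

**Theorem 1.6**

*If $W$ permutes the $t_i$, then $r\le\sum\mu(n_i)$.*

**Proof:** Let $k_1$ be the number of odd $n_i$, and $k_3$ the number congruent to $3$ mod $4$. Then $\sum\mu(n_i)=k_1+k_3$. Let $W_0$ be the kernel of the action on $\{t_i:n_i\text{ odd}\}$, and let $o$ be the number of orbits $O$ in this set. Since $W$ is abelian,

$$r-\operatorname{rk}W_0\le\sum_O\log_2|O|\le k_1-o .$$

Every subgroup $H\subset W_0$ satisfies (P). Write $\mathcal A_H$ for its space of k-invariants, which is the restriction of $\mathcal A_{W_0}$. The transgression for $W_0$ is $W$-equivariant, and $W$ acts trivially on $H^2(W_0)$. So $\dim\mathcal A_{W_0}\le o$.

Among the subgroups $H\subset W_0$ which maximize $\operatorname{rk}H-\dim\mathcal A_H$, choose a minimal one. Then $\mathcal A_H$ is irreducible. By 1.3 and Chevalley's theorem, $\operatorname{rk}H\le2\dim\mathcal A_H$. Using 1.5 we get

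$$\operatorname{rk}W_0-o\ \le\ \operatorname{rk}H-\dim\mathcal A_H\ \le\ \dim\mathcal A_H\ \le\ k_3 .$$

Adding the two displayed inequalities gives $r\le k_1+k_3$. ∎

To treat arbitrary actions in the equidimensional case, we need a bound for extensions of the type studied in [Y1]. We include a proof.

**Proposition 1.7**

*Let $1\to V\to G\to W\to1$ be any extension of elementary abelian 2-groups such that all involutions of $G$ lie in $V$. Then $\operatorname{rk}W\le2\operatorname{rk}V$.*

**Proof:** We use induction on $\operatorname{rk}V$. If $V$ is central, this is Chevalley's theorem.

Otherwise there is a $y\in V^*$ which is not fixed by $W$ but is fixed modulo $(V^*)^W$. Then $w\mapsto wy-y$ is a non-zero homomorphism $W\to(V^*)^W$. Write it as $\sum_{j=1}^c l_j\otimes y_j$ with both families independent. As a cocycle with values in $V^*$ it is a coboundary. So its product with the extension class $\kappa\in H^2(W,V)$ vanishes, that is, $\sum l_j\cdot y_j(\kappa)=0$.

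By (L), each $y_j(\kappa)$ vanishes on $H=\bigcap\ker l_j$. Hence $\kappa|_H$ comes from $H^2(H,\bigcap\ker y_j)$. The corresponding extension is a subgroup of $G$ which again satisfies the hypothesis. Therefore $\operatorname{rk}W-c\le2(\operatorname{rk}V-c)$. ∎

**Corollary 1.8**

*The bound $r\le\sum\mu(n_i)$ holds for all free actions on $X$ in each of the following cases:*

*(1) for all $i\ne j$, the largest power of $2$ dividing $n_i+1$ is at most $n_j$;*

*(2) $n_1=\dots=n_k\ge2$.*

**Proof:** (1) Suppose a linear form $y$ involves both $t_i$ and $t_j$, and let $2^e$ be the largest power of $2$ dividing $N_i$. Then $y^{N_i}$ contains the non-zero monomial $t_i^{N_i-2^e}t_j^{2^e}$, so $y^{N_i}\ne0$.

Given $w\in W$, invertibility provides a permutation $\pi$ such that $t_{\pi(i)}$ occurs in $wt_i$ for each $i$. Since $(wt_i)^{N_i}=0$, we have $N_{\pi(i)}\le N_i$, with strict inequality unless $wt_i=t_{\pi(i)}$. Summing over $i$ shows that $w$ permutes the $t_i$, so 1.6 applies.

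(2) By (1), we may assume that the common value of the $N_i$ is a power of $2$, necessarily at least $4$. Then every basis of $H^1(X)$ gives the same presentation of $H^*(X)$. Each involution of an $\mathbb F_2$-vector space permutes some basis, so 1.1 applies to every $w\ne1$. Now 1.7 gives $r\le2k=\sum\mu(n_i)$. ∎

Theorem I follows from 1.6 and 1.8(2).

## §2 Equivariant Vector Bundles

In this section $G$ is a finite group acting smoothly on a closed manifold $M$. We give $M$ a finite $G$-CW structure [I] and fix an integer $d>\dim M$. Representations and vector bundles are complex. We write $\underline P$ for the bundle $M\times P$ given by a representation $P$, $nE$ for the sum of $n$ copies of $E$, and $S(E)$ for the sphere bundle. Equivariant bundle monomorphisms can be made smooth by approximation and averaging.

The space of linear injections $\mathbb C^a\to\mathbb C^b$ is $2(b-a)$-connected. Obstruction theory therefore gives the following fact.

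(O) *Let $E$ and $F$ be $G$-bundles, and let $M_0$ be an invariant subcomplex. Suppose that for each $x\notin M_0$, every irreducible representation of $G_x$ which occurs in $F_x$ occurs at least $d$ more times in $E_x$. Then every equivariant monomorphism $F\to E$ over $M_0$ extends over $M$, uniquely up to homotopy.*

Homotopic monomorphisms have isomorphic cokernels. So we may cancel $F$ from an isomorphism $E\oplus F\cong E'\oplus F$, provided each irreducible occurring in $F_x$ occurs at least $d$ times in $E_x$.

**Lemma 2.1**

*Suppose all points of $M$ have the same isotropy group $H$. If $P$ and $Q$ are representations of $G$ which are isomorphic over $H$, then $n\underline P\cong n\underline Q$ for some $n\ge1$.*

**Proof:** Let $\xi=[P]-[Q]\in R(G)$. Its image in $K_G(M)$ vanishes on a tubular neighbourhood of each orbit. Finitely many of these cover $M$, so the image is nilpotent. The ring $R(G)\otimes\mathbb Q$ is a product of fields, so in it $\xi$ is a multiple of each of its powers. Thus $\xi$ has finite order in $K_G(M)$, and $n\underline P\oplus F\cong n\underline Q\oplus F$ for some $n\geq 1$ and some $G$-bundle $F$.

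Discard from $F$ the $H$-isotypic components whose types do not occur in $P$. Then take $d$ copies of the isomorphism and cancel. ∎

Call a $G$-bundle $E$ of positive rank *stably linear* if $E\oplus\underline Q\cong\underline P$ for some representations $P$ and $Q$. Lemma 2.1 and cancellation give the following.

**Corollary 2.2**

*If $E$ is stably linear and $V\subset G$ acts freely on $M$, then some multiple of $E$ is isomorphic as a $V$-bundle to $M\times\mathbb C^N$, with $V$ acting trivially on $\mathbb C^N$.* ∎

For the rest of the section, assume that the isotropy groups on $M$ are elementary abelian 2-groups, and let $K$ be a normal subgroup of $G$.

**Proposition 2.3**

*Let $\varphi$ be a rational valued function on $\{g\in K:g^2=1\}$ which is invariant under conjugation by $G$ and has $\varphi(1)=1$. Suppose that*

$$\sum_{g\in K_x}\varphi(g)\chi(g)\ge0$$

*for every $x\in M$ and every homomorphism $\chi:K_x\to\{\pm1\}$. Suppose also that equality occurs only when $K_x$ is maximal among the isotropy groups of $K$. Then there is a stably linear $G$-bundle $E$ such that each $K_x$ acts on $E_x$ with character $(\operatorname{rank}E)\,\varphi$.*

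**Proof:** First let $K=G$, and extend $\varphi$ by zero. Characters take integer values on involutions, so a positive multiple of $\varphi$ is the character of a virtual representation $P-Q$. After passing to a further multiple, every non-zero multiplicity in the restriction of $P-Q$ to an isotropy group is at least $d$.

Let $M_0$ be the set of points with maximal isotropy. It is the disjoint union of the fixed manifolds $M^H$ of the maximal isotropy groups $H$. Fix such an $H$. As representations of $N_G(H)$, write $P=P'\oplus P''$ and $Q=Q'\oplus Q''$. Here $P'$ and $Q'$ are the sums of the $\chi$-isotypic components for those $\chi$ which give equality above.

Then $P'$ and $Q'$ are isomorphic over $H$. By 2.1 there is an $N_G(H)$-isomorphism $n\underline Q'\cong n\underline P'$ over $M^H$. By (O) there is also an $N_G(H)$-monomorphism $n\underline Q''\to n\underline P''$ over $M^H$.

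Do this for one $H$ in each conjugacy class, with a common $n$, and translate by $G$. We get a $G$-monomorphism $n\underline Q\to n\underline P$ over $M_0$. Outside $M_0$ all the inequalities are strict, so (O) extends it over $M$. Take $E$ to be its cokernel.

For general $K$, let $E_0$ be the $K$-bundle just constructed. Let $E$ be the induced $G$-bundle, with fibres $E_x=\bigoplus_{gK\in G/K}(E_0)_{g^{-1}x}$. Induction takes $\underline P$ to $\underline{\operatorname{Ind}P}$, so $E$ is stably linear. Since $\varphi$ is $G$-invariant, $K_x$ has the same character on every summand of $E_x$. ∎

We need two special cases. For $K=G$, the first is essentially the inductive step of [UY].

**Corollary 2.4**

*(1) Suppose the isotropy groups of $K$ have rank at most $\rho$, where $\rho\ge1$. Then there is a stably linear $G$-bundle $E$ such that, for every $n\ge1$, the isotropy groups of $K$ on $S(nE)$ have rank at most $\rho-1$.*

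*(2) Suppose the isotropy groups of $K$ have order at most $2$. Let $\varepsilon$ be any $G$-invariant function from the involutions of $K$ to $\mathbb F_2$. Then there is a stably linear $G$-bundle $E$ such that each involution $g\in K_x$ acts on $E_x$ as the scalar $(-1)^{\varepsilon(g)}$.*

**Proof:** For (1), give $\varphi$ the value $-1/(2^\rho-1)$ on all involutions. The sum in 2.3 is positive for $\chi\ne1$. For $\chi=1$ it equals $1-(|K_x|-1)/(2^\rho-1)$, which is non-negative and vanishes exactly when $K_x$ has rank $\rho$. So 2.3 applies, and the groups $K_x$ of rank $\rho$ fix no non-zero vector of $E_x$.

For (2), take $\varphi(g)=(-1)^{\varepsilon(g)}$ on involutions. ∎

## §3 Free Actions of Large Rank

Both constructions begin with Ol'shanskii's counting argument [Ol], which we apply to quadratic forms instead of alternating ones.

**Lemma 3.1**

*Let $s,t\ge1$ and $N\le s+t(s+2)/2$. Then there is a quadratic map $q:\mathbb F_2^N\to\mathbb F_2^t$ which does not vanish identically on any subspace of dimension $s+1$.*

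**Proof:** We may assume $N>s$. The number of such subspaces is less than

$$4\cdot2^{(s+1)(N-s-1)}\le2^{(s+1)(N-s)}.$$

A random $t$-tuple of quadratic forms vanishes on a given one with probability $2^{-t(s+1)(s+2)/2}$. So the expected number of subspaces on which it vanishes is less than $1$. ∎

For such a $q$, let

$$1\to B=\mathbb F_2^t\to G_q\to\mathbb F_2^N\to1$$

be the central extension with squaring map $q$. As in [AY, §1], take a basis $\chi_1,\dots,\chi_t$ of the character group of $B$ and put

$$Y_q=\prod_{i=1}^tS(\operatorname{Ind}_B^{G_q}\chi_i).$$

The group $B$ acts on the $i$-th sphere by the scalars $\chi_i$. So it acts freely, and $Y_q/B$ is a product of $t$ real projective spaces. An isotropy group of $G_q$ meets $B$ trivially, so it maps isomorphically to a subspace on which $q$ vanishes. It is therefore elementary abelian of rank at most $s$.

**Theorem 3.2**

*Let $s,t,a,b\ge1$, and suppose that $r\le ab$ and $r\le s+t(s+2)/2$. Then $W=(\mathbb Z/2)^r$ acts freely and smoothly on a product of $t+s(a+b+1)$ real projective spaces.*

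**Proof:** By a *model of length $k$* we mean a finite group $G$, a surjection $\pi:G\to W$ and a closed $G$-manifold $Y$ with two properties. First, $V=\ker\pi$ acts freely on $Y$. Second, $Y/V$ is diffeomorphic to a product of $k$ real projective spaces.

In a model, $\pi$ maps the isotropy groups of $G$ on $Y$ isomorphically onto those of $W$ on $Y/V$. In particular they are elementary abelian. Taking $N=r$ above gives a model $(G_q,Y_q)$ of length $t$ whose isotropy has rank at most $s$. We will make the isotropy trivial using two moves, each of which adds one to the length.

*Move 1.* Let $E$ be a stably linear $G$-bundle on $Y$. By 2.2 we may replace it with a multiple which is trivial as a $V$-bundle. Let $G\times\mathbb Z/2$ act on $S(E)$, with the second factor acting antipodally. The quotient by $V\times\mathbb Z/2$ is the product of $Y/V$ and a projective space, so this is a model.

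The projection $v:G\times\mathbb Z/2\to\mathbb F_2$ is a new homomorphism. If $(g,c)$ fixes a point over $y\in Y$, then $g$ fixes $y$ and has the eigenvalue $(-1)^c$ on $E_y$.

*Move 2.* Let $l_j:W\to\mathbb F_2$ and $v_j:G\to\mathbb F_2$ be homomorphisms. Let $\widetilde G$ be the central extension of $G$ by $\mathbb Z/2$ with cocycle

$$\beta(g,g')=\sum_jl_j(\pi g)\,v_j(g').$$

Since $\beta$ vanishes on $V\times V$, the preimage of $V$ is $V\times\mathbb Z/2$. Let $P$ be the representation of $\widetilde G$ induced from the sign character of the central $\mathbb Z/2$. By 2.2, $Y\times nP$ is trivial as a $V$-bundle for some $n$. The central $\mathbb Z/2$ acts by $-1$, which commutes with any trivialization. Hence $(\widetilde G,\,Y\times S(nP))$ is a model.

An element of $\widetilde G$ with a fixed point has order at most $2$. So its image $g\in G$ satisfies $\beta(g,g)=0$.

In both moves the new model maps equivariantly to the old one, and the new isotropy groups inject into old ones. We pull back homomorphisms defined on earlier groups without changing notation.

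*Step 1: labelling the isotropy.* Suppose $i<s$, and $\lambda:G\to\mathbb F_2^i$ is a homomorphism such that the isotropy groups of $K=\ker\lambda$ have rank at most $s-i$. This holds initially with $i=0$. Apply Move 1 with the bundle of 2.4(1), taking $\rho=s-i$. The kernel of $(\lambda,v)$ is $K\times0$, and its isotropy groups have rank at most $s-i-1$.

After $s$ moves we have a homomorphism $\lambda:G\to\mathbb F_2^s$ which is injective on every isotropy group.

*Step 2: removing one label.* Suppose $L$ is an $\mathbb F_2$-vector space and $\lambda:G\to L$ is injective on every isotropy group. Let $0\ne e\in L$. We claim that after $a+b$ moves, no element $g$ with $\lambda(g)=e$ has a fixed point.

Since $r\le ab$, we can embed $W$ linearly in the space of $b\times a$ matrices over $\mathbb F_2$. Write the embedding as $w\mapsto(l_{ij}(w))$. Define $\varepsilon_j(g)$ to be $1$ if the $j$-th column is the first non-zero column of $\pi g$, and $0$ otherwise. This function is conjugation invariant because $W$ is abelian.

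The normal subgroup $K=\lambda^{-1}\{0,e\}$ has isotropy groups of order at most $2$, and this remains true after any move. So for $j=1,\dots,a$ in turn, we can apply Move 1 with the bundle which 2.4(2) attaches to $\varepsilon_j$. We obtain homomorphisms $v_1,\dots,v_a$ such that

$$v_j(g)=\varepsilon_j(g)\quad\text{whenever $g$ has a fixed point and }\lambda(g)=e .$$

Now, for $i=1,\dots,b$, apply Move 2 with $\beta_i(g,g')=\sum_jl_{ij}(\pi g)v_j(g')$.

Suppose that in the resulting model $g$ has a fixed point and $\lambda(g)=e$. Then $g\ne1$, so $\pi g\ne0$. Let $j_0$ be the index of its first non-zero column. For every $i$ we have

$$0=\beta_i(g,g)=\sum_jl_{ij}(\pi g)\,\varepsilon_j(g)=l_{ij_0}(\pi g).$$

So that column is zero. This contradiction proves the claim.

*Conclusion.* After Step 2, the composite $G\to L\to L/\langle e\rangle$ is still injective on every isotropy group. Starting from $L=\mathbb F_2^s$ and performing Step 2 a total of $s$ times, we reach $L=0$. All isotropy groups are then trivial, so $W$ acts freely on $Y/V$. The length of the final model is $t+s+s(a+b)$. ∎

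To obtain Theorem II, take $r=m^4$, $a=b=m^2$, $s=m-2$ and $t=2m^3$. The number of factors is then $4m^3-4m^2+m-2$. The example in §0 is the case $m=7$.

These actions do not meet the hypothesis of Theorem 1.6. An element $w\in W$ changes the one dimensional class created in Move 2 by adding $\sum_jl_j(w)v_j$, a combination of classes from earlier factors.

We turn to the function $f(k)$.

**Proof of Theorem III:** We begin with the lower bound. For $k\le2$ we use $(\mathbb RP^3)^k$, so let $k\ge3$. Put

$$t=\lfloor k/2\rfloor+1,\qquad s=k-t,\qquad r=\lfloor t(s+2)/2\rfloor=\lfloor(k+2)^2/8\rfloor .$$

Choose $q$ as in 3.1 with $N=r+s$. Let $A\subset\mathbb F_2^N$ be a subspace of largest dimension on which $q$ vanishes, and let $s'\le s$ be that dimension. The preimage $V\subset G_q$ of $A$ is normal and elementary abelian, of rank $k'=t+s'$. The quotient $G_q/V$ is elementary abelian of rank at least $r$.

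The isotropy groups on $Y_q$ have rank at most $s'$. Apply 2.4(1) with $K=G_q$ a total of $s'$ times, passing to the sphere bundle each time. We obtain a closed manifold $Y$ on which $G_q$ acts freely. So $G_q/V$ acts freely on $Y/V$.

It remains to compute $H^*(Y/V)$. There is a tower

$$Y=Z_{k'}\to\dots\to Z_1\to Z_0=\text{point}$$

of sphere bundles of equivariant vector bundles, with $Z_t=Y_q$. Let $\rho_i$ be the largest rank of an isotropy group of $V$ on $Z_i$. An elementary abelian 2-group acting linearly has a common eigenvector, so $\rho_{i-1}\le\rho_i+1$. Since $\rho_{k'}=0$, we get $\rho_i\le k'-i$. By Quillen's theorem [Q], $H_V^*(Z_i)$ is a finite module over $S=H^*(V)$, of Krull dimension $\rho_i$.

Assume inductively that $H_V^*(Z_{i-1})=S/(e_1,\dots,e_{i-1})$. Lift the mod 2 Euler class of the next bundle to a homogeneous $e_i\in S$. Its degree is at least $2$. By the Gysin sequence, $S/(e_1,\dots,e_i)$ embeds in $H_V^*(Z_i)$, so it has Krull dimension at most $k'-i$. As $S$ is a polynomial ring in $k'$ variables, $e_1,\dots,e_i$ is a regular sequence. The Gysin sequence now gives $H_V^*(Z_i)=S/(e_1,\dots,e_i)$.

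Thus $H^*(Y/V)=S/(e_1,\dots,e_{k'})$ is generated in degree one, and $\dim H^1(Y/V)=k'$. The manifold $X=Y/V\times(\mathbb RP^2)^{k-k'}$, with trivial action on the extra factors, proves the lower bound.

For the upper bound, let $W$ act freely on a complex $X$ as in the definition of $f(k)$. Write $U=H^1(X)$, let $U'$ be the sum of the subspaces $(w-1)U$, and put $b=\dim U/U'$. Let $W_0$ be the kernel of the action on $U$.

We bound $W_0$ as in [AY, Theorem 2.3]. The transgression $U\to H^2(W_0)$ factors through $U/U'$. The forms in its image have no common non-trivial zero, since otherwise the spectral sequence of a subgroup of order $2$ would collapse. So $\operatorname{rk}W_0\le2b$ by Chevalley's theorem.

By Nakayama's lemma, $U$ is generated as a $W$-module by $b$ elements $u_1,\dots,u_b$. Since $W$ is abelian, the action of $w$ on $U$ is determined by the vectors $wu_i-u_i\in U'$. Hence $|W/W_0|\le2^{b(k-b)}$, and

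$$\operatorname{rk}W\le 2b+b(k-b)=b(k+2-b)\le(k+2)^2/4 .\qquad ∎$$

The constants $1/8$ and $1/4$ also appear in the problem of bounding the number of generators of a $p$-group in terms of its rank; see [Ol] and [HPPS].

For products of $k$ real projective spaces, Theorems II and III place the largest possible free 2-rank between constant multiples of $k^{4/3}$ and $k^2$. We have not determined the exponent.

**Question:** *Is there a $c>0$ such that, for every $k$, some product of $k$ real projective spaces has a free action of $(\mathbb Z/2)^r$ with $r\ge ck^2$?*
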